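# A Short Proof of the Query Complexity of Envy-Free Allocation via Noisy Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of dividing $m$ indivisible items between two agents whose utilities are observed through Gaussian noise. Li, Ling, Scarlett, and Suksompong (2026) showed that if some allocation has envy at most $-\Delta$, with $\Delta\gg m^{1/4}$, then finding an envy-free allocation takes $\widetilde\Theta(m^{2.5}/\Delta^2)$ queries. We give short proofs of both directions. For the upper bound, half of the samples generate a path of candidate allocations and the other half select one, so that a single concentration inequality suffices. For the lower bound, we control the posterior means by a martingale calculation and apply the central limit theorem to one agent's envy. The same lemmas show that the complexity changes to $\widetilde\Theta(m^3/\Delta^4)$ when $1\le\Delta\le m^{1/4}$.

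## 1. Introduction

An allocation of indivisible items is *envy-free* if no agent would rather have another agent's bundle. When utilities must be estimated from noisy measurements, it is natural to ask how many measurements are needed to find such an allocation.

Li et al. (2026) answered this question for two agents with additive utilities and Gaussian noise of constant variance. If the best allocation has envy at most $-\Delta$ and $\Delta$ is not too small, the answer is $m^{2.5}/\Delta^2$ up to logarithmic factors. Their algorithm is non-adaptive and runs in polynomial time, and their lower bound applies to all algorithms. Both proofs are long, and our purpose is to replace them with short ones. We use none of their lemmas, and the only substantial tools we cite are Hoeffding's inequality and the Berry–Esseen theorem.

### 1.1 Related Work

**The original proof.** The only earlier proof that we know of is that of Li et al. (2026, Appendices C and D). We take the following ideas from it:

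- allocating by thresholding weighted estimates, and sweeping the weight;
- converting the gap $\Delta$ into an $\ell_1$ bound on weighted utility differences;
- subsampling items and assigning the rest by coin flips;
- the hard instance in Table 1, the scaling of its parameters, and the use of posterior independence with a normal approximation.

The simplifications are as follows.

- They choose the weight using the same data that define the allocation. This requires a Gaussian orthogonality identity, a balancing condition on the estimated envies, and a probabilistic bound on how many items move between consecutive weights. We choose using fresh data, and our candidates differ by at most one item by construction. None of those three steps is then needed.
- They carry out the upper bound analysis separately for budgets above and below $m$. We treat both at once.
- Their lower bound passes through Hamming distance, using Assouad's lemma, Pinsker's inequality, the convexity and chain rule of KL divergence, auxiliary estimators, and two normal approximations. We work directly with the envy, using one second-moment bound and one normal approximation.

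**Other sources of ideas.** Sweeping a threshold on utility ratios underlies the adjusted winner procedure (Brams & Taylor, 1996). Our crossing argument is a discrete moving knife in the spirit of Dubins & Spanier (1961). Sample splitting is classical in statistics (e.g., Cox, 1975), and product priors are a standard tool for lower bounds against adaptive measurements (e.g., Arias-Castro et al., 2013).

**Other models of inaccurate utilities.** Dang et al. (2026) study how little envy is achievable from given noisy estimates, rather than how many queries are needed under a gap assumption.

### 1.2 Our Contributions

As in the main theorems of Li et al. (2026), the noise variance is an arbitrary fixed constant. We do not treat their refinements in which it varies with $m$.

- In Section 3, we recover their upper bound (their Theorem 2). We use $O(m^{2.5}\sqrt{\log m}/\Delta^2)$ queries for every $\Delta\ge m^{1/4}$, which slightly improves both the logarithmic factor and the range of $\Delta$.
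- In Section 4, we recover their $\Omega(m^{2.5}/\Delta^2)$ lower bound (their Theorem 3) for every attainable $\Delta\ge1$.
- In Section 5, as a by-product, we determine the complexity for $1\le\Delta\le m^{1/4}$, which they left open.

## 2. Problem Setup

Agents $a$ and $b$ have additive utilities given by unknown vectors $u^a,u^b\in[0,1]^m$. An allocation is a vector $x\in\{-1,1\}^m$, where $x_i=1$ means that item $i$ goes to Agent $a$. We call an agent's negative envy their *margin*:
$$M_a(x)=\langle x,u^a\rangle,\qquad M_b(x)=-\langle x,u^b\rangle,\qquad M(x)=\min\{M_a(x),M_b(x)\}.$$
Thus $x$ is envy-free exactly when $M(x)\ge0$. The instance *has gap* $\Delta$ if $M(x^*)\ge\Delta$ for some $x^*$. Since one agent receives at most $\lfloor m/2\rfloor$ items, this forces $\Delta\le\lfloor m/2\rfloor$.

A query to item $i$ returns the pair $u_i=(u_i^a,u_i^b)$ with fresh independent $N(0,\sigma^2)$ noise added to each coordinate. The algorithm knows $m$, $\sigma$, and $\Delta$. Asymptotic statements refer to $m\to\infty$ with $\sigma>0$ fixed, and are uniform in $\Delta$.

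## 3. Upper Bound

**Theorem 1.** *Let $\Delta\ge m^{1/4}$. There is a polynomial-time algorithm that makes $O(m^{2.5}\sqrt{\log m}/\Delta^2)$ non-adaptive queries and, on every instance with gap $\Delta$, returns an envy-free allocation with probability $1-o(1)$.*

The algorithm gives each item its own weight, and raises the weights from $0$ to $1$ in steps of $1/m$, one item at a time. For $k=0,\dots,m^2$ and $i\in[m]$, define
$$t_{k,i}=\frac1m\left\lfloor\frac{k+i-1}{m}\right\rfloor\in[0,1].$$
Then $|t_{k,i}-k/m^2|\le 1/m$, and exactly one weight changes when $k$ increases by one.

> **Algorithm 1: Sweep and Select**
>
> **Input:** a probability $p\in(0,1]$ and a positive integer $\tau$.
>
> 1. Put each item in a set $S$ independently with probability $p$.
> 2. Query each $i\in S$ exactly $2\tau$ times. Let $(v_i^a,v_i^b)$ be the average of the first $\tau$ answers, and $(\tilde v_i^a,\tilde v_i^b)$ the average of the rest. For $i\notin S$, set $\tilde v_i^a=\tilde v_i^b=0$ and draw an independent uniform sign $\eta_i$.
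> 3. Form candidates $x^0,\dots,x^{m^2}$ by
> $$x_i^k=\begin{cases}\operatorname{sign}\big(t_{k,i}v_i^a-(1-t_{k,i})v_i^b\big)&i\in S,\\ \eta_i&i\notin S,\end{cases}$$
> where $\operatorname{sign}(0)=1$.
> 4. Return the candidate $x$ that maximizes $\min\{\langle x,\tilde v^a\rangle,-\langle x,\tilde v^b\rangle\}$.

The proof is in Appendix B, and has three steps:

- For each candidate, a weighted average of the two margins is large. All of the weight is on Agent $b$ at the start of the path, and on Agent $a$ at the end.
- Consecutive candidates differ in at most one item, so somewhere on the path both margins are large.
- The second half of the samples is accurate enough to find such a candidate.

## 4. Algorithm-Independent Lower Bound

We use the random instance of Li et al. (2026), shown in Table 1.

| | $I=\{i:i\le m/2\}$ | $J=\{i:i>m/2\}$ |
|---|---|---|
| $u_i^a$ | $\frac12+\varepsilon X_i$ | $\frac12+\gamma X_i$ |
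| $u_i^b$ | $\frac12-\varepsilon X_i$ | $\frac12+\gamma X_i$ |

*Table 1. The $X_i$ are independent uniform signs, and $0<\varepsilon\le\gamma\le\frac12$.*

**Our approach.** Condition on everything the algorithm has seen. If it made few queries, the posterior means of the $X_i$ are small on average. Only $I$ contributes to $M_a+M_b$, so some agent's margin has a small or negative posterior mean. Meanwhile, $J$ gives that margin a large posterior variance. The margin is therefore negative with probability at least about $1/2$.

**Theorem 2.** *There is a constant $c=c(\sigma)>0$ such that, for all large $m$ and all $1\le\Delta\le\lfloor m/2\rfloor$, some random instance has the following property. For any algorithm, possibly adaptive and randomized, that makes at most $c\,m^{2.5}/\Delta^2$ queries, with probability at least $1/3$ the instance has gap $\Delta$ and the output is not envy-free.*

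The proof is in Appendix C.

**Remark 1** *(Range of $\Delta$).* Li et al. state their bound for $1<\Delta<m/2$. However, their verification of the gap assumes $\Delta+1\le m/8$, and the gap of Table 1 never exceeds $m/4$. We use Table 1 for $\Delta\le m/8$, and cover all larger attainable gaps by a short counting argument.

## 5. Small Gaps

Below $\Delta=m^{1/4}$, the cost of moving a single item exceeds the statistical error in our analysis. The next result shows that this obstacle is inherent to the problem. It is not needed for Theorems 1 and 2.

**Theorem 3.** *Let $1\le\Delta\le m^{1/4}$.*

*(i) Theorem 2 holds with $m^3/\Delta^4$ in place of $m^{2.5}/\Delta^2$.*

*(ii) If $\Delta\ge128$, the conclusion of Theorem 1 holds with $O(m^3\log m/\Delta^4)$ queries.*

The proof is in Appendix D. For $1\le\Delta<128$, part (i) is matched by the exhaustive-search algorithm of Li et al. (2026, Theorem 1), which succeeds with probability $1-1/m$ using $O(m^3\log m/\Delta^2)$ queries.

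## 6. Conclusion

We have given short proofs that envy-free allocation with noisy queries has complexity $\widetilde\Theta(m^{2.5}/\Delta^2)$ for $\Delta\ge m^{1/4}$, and shown that a different rate holds below this threshold. The crossing argument is specific to two agents, and it would be interesting to find a substitute for three or more.

## References

Arias-Castro, E., Candès, E. J., and Davenport, M. A. On the fundamental limits of adaptive sensing. *IEEE Transactions on Information Theory*, 2013. arXiv:1111.4646.

Brams, S. J. and Taylor, A. D. *Fair Division: From Cake-Cutting to Dispute Resolution*. Cambridge University Press, 1996.

Cox, D. R. A note on data-splitting for the evaluation of significance levels. *Biometrika*, 1975.

Dang, T., Halpern, D., Makur, A., Psomas, A., Singh, J., and Verma, P. Fair division under inaccurate preferences. arXiv:2602.24169, 2026.

Dubins, L. E. and Spanier, E. H. How to cut a cake fairly. *American Mathematical Monthly*, 1961.

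Li, Z., Ling, Y. H., Scarlett, J., and Suksompong, W. Envy-free allocation of indivisible goods via noisy queries. *ICML*, 2026. arXiv:2602.06361.

Petrov, V. V. *Limit Theorems of Probability Theory*. Oxford University Press, 1995.

Vershynin, R. *High-Dimensional Probability*. Cambridge University Press, 2018.

# Appendix

## A. Probabilistic Tools

Call $W$ *$s$-sub-Gaussian* if $\mathbb P[|W|>\lambda s]\le2e^{-\lambda^2/2}$ for all $\lambda\ge0$. This holds if $|W|\le s$, since $2e^{-1/2}>1$. It also holds if $|W|\le|\xi|$ for a centered Gaussian $\xi$ of variance at most $s^2$. The property is preserved under mixtures.

**Lemma 1** (Hoeffding's inequality; Vershynin, 2018, Theorem 2.6.2 and Lemma 2.6.8). *There is an absolute constant $C_0\ge1$ such that, for $m\ge2$ independent $s$-sub-Gaussian variables $W_i$,*
$$\mathbb P\Big[\Big|\sum_i(W_i-\mathbb EW_i)\Big|>C_0s\sqrt{m\log m}\Big]\le m^{-3}.$$

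**Lemma 2** (Berry–Esseen theorem; Petrov, 1995, Chapter 5). *Let $W=\sum_iW_i$ have variance $V>0$, where the $W_i$ are independent and $|W_i-\mathbb EW_i|\le\beta$. For an absolute constant $C_1$ and every real $z$,*
$$\big|\mathbb P[W-\mathbb EW<z\sqrt V]-\Phi(z)\big|\le C_1\beta/\sqrt V,$$
*where $\Phi$ is the standard normal distribution function.*

## B. Proof of Theorem 1 (Upper Bound)

### B.1 Main Proof Steps

We may assume $\sigma\ge1$, since the algorithm can add noise of its own. Define
$$s=\frac{\sigma}{\sqrt\tau},\qquad G=\frac{p\Delta}{16}\min\Big\{1,\frac{\Delta}{ms}\Big\},\qquad F=C_0s\sqrt{m\log m}.$$
Here $s$ is the standard deviation of each estimate, $G$ will bound the expected gain from below, and $F$ will bound the fluctuations.

**Lemma 3.** *Suppose that $p=1$ or $\tau=1$, and that $G\ge4F+4$. On any instance with gap $\Delta$, Algorithm 1 returns an envy-free allocation with probability at least $1-6/m$.*

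**Proof of Theorem 1 given this lemma.** Let $K=128C_0$, and set
$$r=\frac{K\sigma^2m^{3/2}\sqrt{\log m}}{\Delta^2},\qquad p=\min\{1,r\},\qquad \tau=\lceil r\rceil.$$
Then $p=1$ or $\tau=1$, and $r\le p\tau\le2r$. Moreover,
$$s^{-2}\le 1+Km^{3/2}\sqrt{\log m}/\Delta^2.$$
For large $m$, this gives $\Delta/(ms)\le1$ because $\Delta\le m/2$, and $F\ge1$ because $\Delta\ge m^{1/4}$. Hence
$$G=s\cdot\frac{p\tau\Delta^2}{16m\sigma^2}\ge\frac K{16}s\sqrt{m\log m}=8F\ge4F+4,$$
and Lemma 3 applies.

To cap the number of queries, we return an arbitrary allocation without querying if $|S|>2pm$. By Chebyshev's inequality, this has probability at most $1/(pm)=O(m^{-1/2})$. Otherwise we make at most $4p\tau m\le8rm$ queries, as required. The queries are non-adaptive, and there are only $m^2+1$ candidates to evaluate. ∎

### B.2 Proof of Lemma 3 (Guarantee for Algorithm 1)

Note that $\Delta\ge16G\ge64$. Also, if $p<1$ then $s=\sigma\ge1$. So whenever items can lie outside $S$, any variable bounded by $1$ in absolute value is $s$-sub-Gaussian.

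**Step 1: Each candidate has a large weighted margin.** Fix $k$, write $t=k/m^2$, and let
$$w_i=t_{k,i}u_i^a-(1-t_{k,i})u_i^b\in[-1,1].$$
Since $|t_{k,i}-t|\le1/m$, every allocation $x$ satisfies
$$\big|\langle x,w\rangle-tM_a(x)-(1-t)M_b(x)\big|\le2.\tag{1}$$
Taking $x=x^*$ gives $\sum_i|w_i|\ge\Delta-2\ge3\Delta/4$. The items with $|w_i|<\Delta/(2m)$ contribute at most $\Delta/2$ to this sum. The remaining items, which we call *heavy*, therefore contribute at least $\Delta/4$.

Given $i\in S$, we have $x_i^k=\operatorname{sign}(w_i+\xi_i)$, where $\xi_i$ is a centered Gaussian of variance at most $s^2$. Given $i\notin S$, the sign $x_i^k$ is uniform. By the symmetry of $\xi_i$,
$$\mathbb E[x_i^kw_i]=p|w_i|\,\mathbb P\big[|\xi_i|\le|w_i|\big]\ge\frac p2|w_i|\min\Big\{1,\frac{|w_i|}s\Big\}.$$
The inequality holds because $2\Phi(z)-1$ is increasing and concave on $[0,\infty)$, vanishes at $0$, and exceeds $1/2$ at $1$. All of these expectations are nonnegative, so keeping only the heavy items gives
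$$\mathbb E\langle x^k,w\rangle\ge\frac p2\cdot\frac\Delta4\min\Big\{1,\frac{\Delta}{2ms}\Big\}\ge G.$$

Next, write $x_i^kw_i=|w_i|-2\ell_i$, where $\ell_i=|w_i|\,\mathbf 1\{x_i^kw_i<0\}$. If $i\in S$ then $\ell_i\le|\xi_i|$, because the noise can reverse the sign of $w_i$ only when $|\xi_i|\ge|w_i|$. If $i\notin S$ then $\ell_i\le1$. Thus the $\ell_i$ are independent and $s$-sub-Gaussian. By Lemma 1 and (1), with probability at least $1-m^{-3}$,
$$tM_a(x^k)+(1-t)M_b(x^k)\ge L:=G-2F-2.\tag{2}$$

**Step 2: Each candidate's margins are estimated accurately.** Fix $k$ and $\nu\in\{a,b\}$. The variables $x_i^k(\tilde v_i^\nu-u_i^\nu)$ are independent across $i$. Given $i\in S$, the $i$-th one is $N(0,s^2)$, because $x_i^k$ does not depend on the second half of the samples. Given $i\notin S$, it equals $-\eta_iu_i^\nu$. It is therefore centered and $s$-sub-Gaussian. By Lemma 1, with probability at least $1-m^{-3}$,
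$$|\langle x^k,\tilde v^\nu\rangle-\langle x^k,u^\nu\rangle|\le F.\tag{3}$$

**Step 3: Some candidate is good for both agents.** With probability at least $1-3(m^2+1)/m^3\ge1-6/m$, inequalities (2) and (3) hold for all $k$ and $\nu$. Assume that they do.

Let $k$ be the first index with $M_a(x^k)\ge L$. It exists by (2) at $t=1$.

- If $k=0$, then (2) at $t=0$ gives $M_b(x^k)\ge L$.
- If $k>0$, then $M_a(x^{k-1})<L$, so (2) forces $M_b(x^{k-1})\ge L$. At most one item moves between $x^{k-1}$ and $x^k$, so $M_b(x^k)\ge L-2$.

In both cases $M(x^k)\ge L-2$. By (3), the algorithm's score for each candidate is within $F$ of that candidate's value of $M$. The output $x$ therefore satisfies
$$M(x)\ge L-2-2F=G-4F-4\ge0.\qquad∎$$

## C. Proof of Theorem 2 (Lower Bound)

### C.1 Main Proof Steps

Fix an algorithm that makes at most $q$ queries. Let $\mathcal D$ consist of its random seed, its queries, and their answers, so that the output $x$ is a function of $\mathcal D$.

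**Lemma 4.** *Let $u_i=c_i+X_id_i$, where $c_i,d_i\in\mathbb R^2$ are fixed and the $X_i$ are independent uniform signs. Then the $X_i$ are independent given $\mathcal D$. Moreover, if $\|d_i\|^2=2\delta^2$ for all $i$ in a fixed set $U$, then the posterior means $\mu_i=\mathbb E[X_i\mid\mathcal D]$ satisfy*
$$\mathbb E\sum_{i\in U}\mu_i^2\le\frac{4\delta^2q}{\sigma^2},\qquad \mathbb E\Big[\Big(\sum_{i\in U}|\mu_i|\Big)^2\Big]\le\frac{4\delta^2q}{\sigma^2}\min\{q,m\}.$$

**Proof of Theorem 2 for $\Delta\le m/8$ given this lemma.** Use Table 1 with
$$\varepsilon=\frac{3(\Delta+4)}m,\qquad\gamma=\min\Big\{\frac12,\varepsilon m^{1/4}\Big\}.\tag{4}$$
For large $m$, we have $\varepsilon\le\gamma\le1/2$. Since $\varepsilon\le15\Delta/m$, a sufficiently small $c$ ensures that
$$q\le10^{-6}\min\{\sigma,\sigma^2\}\,\frac{\sqrt m}{\varepsilon^2}.\tag{5}$$

*The instance has gap $\Delta$.* With probability $1-o(1)$, each sign occurs at least $m/6$ times in $I$. In that case, give Agent $a$ exactly $\lceil m/6\rceil$ items of $I$ with $X_i=1$, and Agent $b$ the same number with $X_i=-1$. This contributes at least $\varepsilon m/3$ to each margin. The remaining items have at most four types, and splitting each type as evenly as possible costs each agent at most $4$ in total. Both margins are then at least $\varepsilon m/3-4=\Delta$.

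*The posterior means are small.* Let $R=\varepsilon\sum_{i\in I}|\mu_i|$. Lemma 4, together with (4) and (5), gives
$$\mathbb ER\le\frac{2\varepsilon^2}{\sigma}\min\{q,\sqrt{qm}\}\le\frac{\sqrt m}{500}\min\{10^{-3},\varepsilon m^{1/4}\}\le\frac{\gamma\sqrt m}{500},$$
$$\mathbb E\sum_{i\in J}\mu_i^2\le\frac{4\gamma^2q}{\sigma^2}\le4\cdot10^{-6}m.$$
By Markov's inequality, with probability at least $0.95$,
$$R\le\frac{\gamma\sqrt m}{20}\qquad\text{and}\qquad\sum_{i\in J}\mu_i^2\le\frac m4.\tag{6}$$

*Some agent is likely to be envious.* Condition on any $\mathcal D$ satisfying (6). Since $M_a(x)+M_b(x)=2\varepsilon\sum_{i\in I}x_iX_i$, some agent $\nu$, determined by $\mathcal D$, has $\mathbb E[M_\nu(x)\mid\mathcal D]\le R$. This margin is a sum of conditionally independent terms, each within $2\gamma$ of its mean. Its conditional variance $V$ satisfies
$$V\ge\gamma^2\sum_{i\in J}(1-\mu_i^2)\ge\frac{\gamma^2m}4.$$
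In particular $R\le\sqrt V/10$, so Lemma 2 gives
$$\mathbb P[M_\nu(x)<0\mid\mathcal D]\ge\Phi(-0.1)-\frac{4C_1}{\sqrt m}\ge0.46-o(1).$$
The probability that the instance has gap $\Delta$ and the output is not envy-free is thus at least $0.95\cdot0.46-o(1)$, which exceeds $1/3$ for large $m$. ∎

### C.2 Proof of Lemma 4 (Bound on the Posterior Means)

Let $\Lambda_i$ be the sum of $\langle d_i,y-c_i\rangle/\sigma^2$ over the answers $y$ received so far for item $i$. Given the seed, each query is determined by the earlier answers. The likelihood of the answers is therefore a product of Gaussian densities, which as a function of $X$ is proportional to $\prod_ie^{X_i\Lambda_i}$. Hence, at every time, the posterior is a product distribution in which $X_i$ has mean $\tanh\Lambda_i$.

Being a conditional expectation of $X_i$, the process $\tanh\Lambda_i$ is a martingale. It starts at $0$ and moves only when $i$ is queried. Write $\kappa=\|d_i\|^2/\sigma^2$. A query to $i$ adds $\kappa X_i+\sqrt\kappa Z$ to $\Lambda_i$, where $Z$ is a fresh standard Gaussian. Since $\tanh$ is $1$-Lipschitz, the martingale increment has conditional second moment at most $\kappa^2+\kappa$.

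Let $N_i$ be the number of queries to $i$. By the orthogonality of martingale increments,
$$\mathbb E\mu_i^2\le(\kappa^2+\kappa)\,\mathbb EN_i.$$
Thus $\mathbb E\mu_i^2\le2\kappa\,\mathbb EN_i$ when $\kappa\le1$. The same bound holds when $\kappa>1$, because $\mu_i^2\le N_i$. Summing over $U$ and using $\sum_iN_i\le q$ proves the first inequality. The second follows by Cauchy–Schwarz, since at most $\min\{q,m\}$ of the $\mu_i$ are nonzero. ∎

### C.3 The Case $\Delta>m/8$

Here $q\le64c\sqrt m$, and the bound holds even for noiseless queries, from which noisy ones can be simulated. Let $h=\lfloor m/2\rfloor$. Give a uniformly random half of the first $2h$ items utilities $(1,0)$, and the other half $(0,1)$. Any remaining item has utilities $(0,0)$ and can be ignored. This instance always has gap $h\ge\Delta$.

After the algorithm stops, reveal further items, chosen uniformly within each type, until exactly $q$ of each type are known. Condition on the seed and everything revealed. The $2n$ hidden items, where $n=h-q$, are then split uniformly into two halves.

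Some agent received at most $h=n+q$ of the first $2h$ items. Choose a set $T$ of $n$ hidden items that contains all but at most $q$ of the hidden items in that agent's bundle. Let $H$ count the items in $T$ that the agent values at $1$. The agent's utility is at most $H+2q$, out of a total of $h\ge n$. The agent is therefore envious whenever $H<n/2-2q$.

The distribution $\mathbb P[H=j]=\binom nj^2/\binom{2n}n$ is symmetric about $n/2$, and each of its probabilities is $O(n^{-1/2})$ by Stirling's formula. Hence
$$\mathbb P[H<n/2-2q]\ge\frac12-O\Big(\frac{q+1}{\sqrt n}\Big)\ge\frac13$$
for small $c$ and large $m$. This completes the proof of Theorem 2. ∎

## D. Proof of Theorem 3 (Small Gaps)

**Part (i).** Let $n$ be whichever of $m-1$ and $m$ is odd, and take $\varepsilon$ as in (4). Set $u_i=(\frac12+\varepsilon X_i,\frac12-\varepsilon X_i)$ for $i\le n$, and give any remaining item utilities $(0,0)$. By the argument in Appendix C.1, the instance has gap $\Delta$ with probability $1-o(1)$.

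For the output $x$, let $Y=\sum_{i\le n}x_iX_i$. Since $n$ is odd,
$$M(x)=\varepsilon Y-\frac12\Big|\sum_{i\le n}x_i\Big|\le\varepsilon Y-\frac12.$$
Given $\mathcal D$, the variable $Y$ has variance at most $m$, and its mean is at most $\sum_{i\le n}|\mu_i|$ in absolute value. By Markov's inequality and Lemma 4,
$$\mathbb P[M(x)\ge0]\le4\varepsilon^2\,\mathbb EY^2\le4\varepsilon^2m+\frac{16\varepsilon^4qm}{\sigma^2}.$$
Recall that $\varepsilon\le15\Delta/m$. The first term is $o(1)$ because $\Delta\le m^{1/4}$. The second is at most $1/2$ when $q\le cm^3/\Delta^4$ with $c$ small. So with probability at least $1/2-o(1)$, the instance has gap $\Delta$ and the algorithm fails.

**Part (ii).** Again assuming $\sigma\ge1$, run Algorithm 1 with $p=1$ and $\tau=\lceil\sigma^2m^2\log m/\Delta^4\rceil$. This uses $O(m^3\log m/\Delta^4)$ queries. We have $s\le\Delta^2/(m\sqrt{\log m})$, and therefore
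$$G\ge\frac1{16}\min\{\Delta,\sqrt{\log m}\},\qquad F\le\frac{C_0\Delta^2}{\sqrt m}\le C_0\min\{\Delta m^{-1/4},1\}.$$
For $\Delta\ge128$ and large $m$, both $\Delta/16$ and $\sqrt{\log m}/16$ are at least $4F+4$. Lemma 3 now gives the result. ∎
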